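# Conservation laws and non-integrability in two-dimensional QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all local gauge-invariant conserved currents of quantum QCD₂, for any simple gauge group, any anomaly-free set of quarks and any masses. They are the stress tensor, the flavour currents, the chiral currents of the coset formed by the massless quarks, and two supercurrents. The supercurrents exist if and only if the massive quarks form one adjoint Majorana fermion of one particular mass. Thus no local higher conservation law involves the massive degrees of freedom. For an arbitrary compact gauge group, the only further currents of spin larger than two are bilinears in free Schwinger bosons. The results hold at finite $N$ and to all orders in the couplings.

## 1. Introduction

The massless Schwinger model is equivalent to a free massive boson, and therefore has local conserved currents of arbitrarily high spin. It is an old question whether such currents survive when the gauge group is non-abelian. In a massive theory, two higher charges would force the scattering to be elastic and factorized [1], and would open the way to a solution beyond 't Hooft's large-$N$ limit [2].

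Abdalla and Abdalla [3] found in bosonized massless QCD₂ a chiral current obeying a Kac–Moody algebra, and concluded that the theory is integrable. The accompanying constraints were analysed in [4], and quark masses were found to spoil the conservation law [5]. Krauth and Staudacher [6] then computed meson decay amplitudes numerically, for fundamental quarks at first order in $1/N$, and found that they do not vanish; see also [7]. Their computation rules out factorized scattering in that regime. It does not cover small $N$, other representations or tuned masses.

Such special cases do have hidden symmetries. Massless quarks contribute an infinite-dimensional coset chiral algebra at every value of the coupling [8,9]. Adjoint QCD₂ is supersymmetric at one value of the mass [10], and this persists when massless quarks are added [11]. The gauge-invariant supercurrent was constructed by Klebanov, Pufu, Søgaard and Witten [12]. Structures familiar from integrable models also appear in the 't Hooft equation [13]. These works establish that certain currents exist. To our knowledge, it has not been shown for any non-abelian model that there are no others.

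Here we prove that the known list of local currents is complete, for all simple groups, representations and masses. We follow Zamolodchikov's method for perturbed conformal theories [14], which is usually applied one spin at a time. Two additions allow us to treat all spins together. The electric field has dimension zero, so that infinitely many operators have the same dimension, and we control them by their degree in this field. We then show that a higher charge must commute with the two lowest modes of the gauge current. For a simple group these two modes generate all the non-negative ones.

In section 2 we describe the local operators and their derivatives. In section 3 we bring an arbitrary conserved current to a normal form. Section 4 deals with spins larger than two, and section 5 with the lower spins, which completes the classification (Theorem 1). In section 6 we allow any compact group (Theorem 2). In section 7 we return to the current of [3], and we end with some conclusions. Conventions are collected in the appendix.

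## 2. Local operators of two-dimensional QCD

We consider real chiral quarks $\psi^j$ and $\bar\psi^j$ in real representations $R$ and $\bar R$ of a compact connected group $G$. The bar denotes chirality, and a complex fermion counts as two real ones. Until section 6, $G$ is simple. Gauge-singlet quarks would be free, and we assume that there are none. The mass matrix is an invariant map $M:R\to\bar R$, which we take diagonal with entries $m_j\ge0$. The gauge currents and their level are
$$J^a=\tfrac12\psi t^a\psi,\qquad \bar J^a=\tfrac12\bar\psi t^a\bar\psi,\qquad \tfrac12\,{\rm tr}_R\,t^at^b=\tfrac12\,{\rm tr}_{\bar R}\,t^at^b=k\,\delta^{ab},\tag{2.1}$$
where the equality of the traces expresses anomaly cancellation and $k>0$. We write $J^a=K^a+N^a$, with $K^a$ built from the massless quarks and $N^a$ from the massive ones.

As in [3], we introduce an auxiliary electric field $E$:
$$S=\frac1{2\pi}\int d^2x\,\big[\psi\bar D\psi+\bar\psi D\bar\psi+i\bar\psi M\psi\big]-\frac1\pi\int d^2x\,\Big[E^aF^a+\frac{e^2}{8\pi}E^aE^a\Big].\tag{2.2}$$
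The field equations are
$$\bar D\psi^j=\tfrac i2m_j\bar\psi^j,\quad D\bar\psi^j=-\tfrac i2m_j\psi^j,\quad DE=J,\quad \bar DE=-\bar J,\quad F=-\frac{e^2}{4\pi}E.\tag{2.3}$$
They reduce every gauge-invariant polynomial in the fields to a polynomial in $E$, $D^n\psi$ and $\bar D^n\bar\psi$. No further relation remains, since these are the free data on the two null lines through a point.

Let $V$ be the free-fermion space of polynomials in the $\partial^n\psi$, graded by conformal weight, and let $\bar V$ be its analogue for $\bar\psi$. The gauge-invariant polynomials, modulo the field equations, are then labelled by
$$\mathcal O=\big(\mathbb C[E]\otimes V\otimes\bar V\big)^G .\tag{2.4}$$
An element with weights $(u,v)$ has dimension $u+v$ and spin $u-v$, since $E$ is a dimensionless scalar. We call its degree as a polynomial in $E$ simply its *degree*.

By a local operator we mean a renormalized composite operator, defined in a gauge- and Lorentz-invariant, mass-independent scheme. We rely on two standard facts of renormalization theory:

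- The gauge-invariant operators, modulo BRST-exact ones and the field equations, correspond one to one to the classical ones [15], hence to $\mathcal O$.
- The derivative of such an operator is a linear combination of such operators, with coefficients polynomial in the dimensionful couplings $e^2$ and $m_j$ [16].

We say that a term has *order* $r$ if its coefficient has mass dimension $r$, and denote the order-$r$ part by $[\ \cdot\ ]_r$. Since no operator has negative dimension, these expansions terminate. We never assume that $m_j/e$ is small or large.

**The degree of a derivative.** Put $E=\hat E/\kappa$ and $e^2=\kappa\gamma$. The second integral in (2.2) is then proportional to $1/\kappa$, and we normalize the gauge-fixing and ghost terms in the same way. Each gauge or ghost propagator carries a factor $\kappa$, each of their self-interactions a factor $1/\kappa$, and quark lines carry none. The power of $\kappa$ in a graph is therefore the number of loops left after shrinking all quark lines and the operator insertion to a single point. It is non-negative.

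Suppose that the derivative of an operator of degree $n$ contains a term of degree $n'$ with a factor $e^{2p}$. In the variables $\hat E,\gamma$ this term carries $\kappa^{n+p-n'}$, so that
$$n'\le n+p .\tag{2.5}$$
Equality holds for the terms of order $\kappa^0$. In these the gauge field is a classical background, with $DE=\bar DE=0$ and $F=-e^2E/4\pi$, while the quarks are fully quantum. We draw three consequences.

First, at order zero the background is flat. Denoting the free translation operators on $V$ and $\bar V$ by $L_{-1}$ and $\bar L_{-1}$, we have
$$[\partial O]_0=L_{-1}O+\text{lower degree},\qquad[\bar\partial O]_0=\bar L_{-1}O+\text{lower degree}.\tag{2.6}$$

Second, let $W\in(\mathbb C[E]\otimes V)^G$ and $X\in(\mathbb C[E]\otimes\bar V)^G$ have degree $n$. Then
$$[\bar\partial W]_0=-\bar J^a\frac{\partial W}{\partial E^a}+(\text{degree}\le n-2),\qquad[\partial X]_0=J^a\frac{\partial X}{\partial E^a}+(\text{degree}\le n-2).\tag{2.7}$$
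Indeed, $[\bar\partial W]_0$ has barred weight one, so it is bilinear in $\bar\psi$. Its part of degree $n-1$ is of order $\kappa$, and its graphs contain a single gauge line. As $W$ contains no $\bar\psi$, this line must be the one that attaches the external $\bar\psi$ line. At $e=0$ the potential propagates only into $E$, so the line ends on a factor $E$ of the operator. This is the tree graph expressing $\bar DE=-\bar J$. The second formula follows in the same way.

Third, let $W\in V^G$ have weight $h$. Since $\bar\partial W$ has spin $h-1$, its expansion stops at order two, and we claim that
$$\bar\partial W=\frac i2\sum_jm_j\,\bar\psi^j\,\psi^j_{(0)}W+\frac{e^2}{4\pi}E^a\,J^a_1W+(\text{order }2,\ \text{degree }0).\tag{2.8}$$
Here $\psi^j_{(0)}$ and $J^a_1$ are the free-field modes defined in the appendix. By (2.5), the terms of order one, and those of order two and degree one, can be computed in a classical background, and no higher degree occurs.

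The first term is the usual first-order formula [14]. It arises from replacing $\bar\partial\psi^j$ by $\frac i2m_j\bar\psi^j$, the derivatives $\partial^n\bar\psi$ with $n\geq1$ being of higher order.

For the second term we set the masses to zero and choose the gauge $A=0$ for the background. We define $W$ by splitting points along $z$ at fixed $\bar z$, where the Wilson line is trivial. The equation $\bar\partial\psi=\bar A^at^a\psi$ then acts on normal products as the commutator with $-\oint\bar A^aJ^a$. Wick's theorem gives, anomalous terms included,
$$\bar\partial W=-\sum_{n\ge0}\frac1{n!}\,\partial^n\bar A^a\;J^a_nW .\tag{2.9}$$
The term $n=0$ vanishes for a singlet. The terms $n\ge2$ vanish because $\partial\bar A=F=-e^2E/4\pi$ is constant along $z$. The term $n=1$ is the one displayed in (2.8).

We shall not need the last term of (2.8), except in section 6, where we compute it.

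## 3. Conserved currents at short distances

A conserved current is a pair $(W,X)$ of elements of $\mathcal O$ such that
$$\bar\partial W=\partial X .\tag{3.1}$$
It is *trivial* if it is the sum of an improvement term $(\partial Y,\bar\partial Y)$, with $Y\in\mathcal O$, and a pair of constants. Two currents are equivalent if their difference is trivial.

By Lorentz invariance we may suppose that $W$ has a definite spin $h$, and $X$ has spin $h-2$. We call $h$ the spin of the current; the stress tensor has $h=2$. The exchange $z\leftrightarrow\bar z$ sends $h$ to $2-h$, so it is enough to consider $h\ge1$.

Select the terms of highest dimension $\Delta$ in $(W,X)$, and among them the terms $(W_n,X_n)$ of highest degree $n$. By (2.6),
$$\bar L_{-1}W_n=L_{-1}X_n .$$
On $V$, the kernel of $L_{-1}$ is spanned by the identity, and the quasi-primary states form a complement to its image. The same holds on $\bar V$. The general solution in the tensor product is therefore
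$$(W_n,X_n)=(L_{-1}Y,\bar L_{-1}Y)+(W',X'),\tag{3.2}$$
where $W'\in(\mathbb C[E]\otimes V)^G$ and $X'\in(\mathbb C[E]\otimes\bar V)^G$ take quasi-primary values. Averaging over $G$, we take $Y$ invariant, and we subtract $(\partial Y,\bar\partial Y)$ from the current. Note that $W'$ can occur only for $\Delta=h$, and $X'$ only for $\Delta=2-h$.

Suppose that $n\ge1$. We show that $(W',X')$ can be removed as well, using the part of (3.1) of degree $n-1$.

For $h>1$ only one of the two terms is present. If it is $W'$, equations (2.6) and (2.7) give
$$-\bar J^a\,\frac{\partial W'}{\partial E^a}=L_{-1}X_{n-1}.$$
The $\bar J^a$ are linearly independent, so each $\partial W'/\partial E^a$ lies in the image of $L_{-1}$. Being quasi-primary, it vanishes, and hence $W'=0$. If the term is $X'$, we find $J^a\,\partial X'/\partial E^a=0$, and hence $X'=0$.

For $h=1$ both terms have weight one, and
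$$-\bar J^a\,\frac{\partial W'}{\partial E^a}=J^a\,\frac{\partial X'}{\partial E^a}.$$
Components of $W'$ and $X'$ orthogonal to the gauge currents must be independent of $E$, so they vanish. Thus $W'=\omega_a(E)J^a$ and $X'=-\eta_a(E)\bar J^a$, with $\partial\omega_b/\partial E^a=\partial\eta_a/\partial E^b$.

It follows that $\omega-\eta$ obeys the flat Killing equation. Being homogeneous of degree $n\ge1$, it has the form $B_{ab}E^b$ with $B$ antisymmetric and invariant. A simple Lie algebra has no such form, so $\omega=\eta$. Then $\omega_a=\partial P/\partial E^a$ for an invariant polynomial $P(E)$, and by (2.7) we remove $(W',X')$ by subtracting $(\partial P,\bar\partial P)$.

Each of these steps lowers $n$ at fixed $\Delta$, or lowers $\Delta$. The process therefore ends, either with zero or with a leading term of degree zero. For $h>1$, a leading term $X'$ of degree zero would be a constant or a singlet quark, so only $W'$ remains. Moreover $W'$ has no corrections of lower dimension, because its dimension equals its spin. We have proved the following.

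**Lemma 1.** *A conserved current of spin $h>1$ is either trivial or equivalent to $(W,X_1+X_2)$, where $W\in V^G$ is a non-zero quasi-primary of weight $h$, and $X_1$, $X_2$ have weights $(h-\frac32,\frac12)$ and $(h-2,0)$. It is trivial if all its terms have dimension less than $h$. A current of spin one is equivalent to a pair of singlets in $V$ and $\bar V$ of weight one.*

At this stage $X_1$ and $X_2$ may have any degree. Inserting (2.8) in (3.1) and separating dimensions, we obtain
$$\frac i2\sum_jm_j\,\bar\psi^j\,\psi^j_{(0)}W=[\partial X_1]_0,\tag{3.3}$$
$$\frac{e^2}{4\pi}E^aJ^a_1W+(\text{degree }0)=[\partial X_1]_1+[\partial X_2]_0 .\tag{3.4}$$

## 4. Higher conservation laws and the coset algebra

Let $\mathcal C\subset V$ be the space of operators that have regular operator products with all the $J^a$ and with all the massive $\psi^j$. This is the coset algebra of the massless quarks. We define $\bar{\mathcal C}$ similarly.

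Every $W\in\mathcal C$ obeys $\bar\partial W=0$, as is known [9]. Indeed, the massless $\psi$ interact only through the term $\bar A^aJ^a$. Once the quark contractions have been made, the integrand at each order has no singularity at the position of $W$ when a vertex approaches it. It is holomorphic in that position, away from the other insertions.

We turn to the converse, and take $h\ge2$ in Lemma 1. The operator $L_{-1}$ is injective at weight $h-\frac32>0$, so by (2.6) the degree of $[\partial X_1]_0$ equals that of $X_1$. Equation (3.3) then forces $X_1$ to have degree zero, and gives
$$\psi^j_{(0)}W\in L_{-1}V\qquad\text{for every massive }\psi^j.\tag{4.1}$$
By (2.5), $[\partial X_1]_1$ also has degree zero.

If $h>2$, then $L_{-1}$ is injective at weight $h-2$ as well. Equation (3.4) shows that $X_2$ has degree at most one, and its part of degree one gives
$$J^a_1W\in L_{-1}V\qquad\text{for every }a.\tag{4.2}$$

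The problem has now been reduced to free fermions. Let $W$ be a quasi-primary singlet of weight $h\ge2$ satisfying (4.1) and (4.2), and let $Q=W_{(0)}=\oint W\,dz/2\pi i$. The zero mode of a derivative vanishes, so the commutator formula (A.3) gives
$$[J^a_0,Q]=0,\qquad[J^a_1,Q]=(J^a_1W)_{(0)}=0,\qquad[\psi^j_{(0)},Q\}=(\psi^j_{(0)}W)_{(0)}=0,\tag{4.3}$$
the last for massive $\psi^j$.

For $n\ge0$ we have
$$[J^a_1,J^b_n]=if^{abc}J^c_{n+1},\qquad[J^a_1,\psi^j_{(n)}]=-t^a_{jl}\,\psi^l_{(n+1)} .\tag{4.4}$$
Commutators span a simple Lie algebra, so the first relation produces every $J^c_{n+1}$. There are no singlet quarks, so the second produces every massive $\psi^l_{(n+1)}$. By induction,
$$[Q,O_{(n)}\}=0\qquad\text{for all }n\ge0,\tag{4.5}$$
where $O$ is any gauge current or massive quark.

The left-hand side of (4.5) equals $(QO)_{(n)}$. Thus $QO$ has regular operator products with all the fermions, and must be a multiple of the identity. Its weight is positive, so $QO=W_{(0)}O=0$.

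Finally, since $W$ and $O$ are quasi-primary, (A.4) gives
$$L_1\big(W_{(n)}O\big)=(2h-2-n)\,W_{(n+1)}O .\tag{4.6}$$
Starting from $n=0$, we find $W_{(n)}O=0$ for $0\le n\le2h-2$. For $n>h$ the state $W_{(n)}O$ would have negative weight. As $2h-2\ge h$, all the singular terms in the product of $W$ and $O$ vanish. This proves the next lemma.

**Lemma 2.** *A quasi-primary singlet of weight $h\ge2$ that satisfies (4.1) and (4.2) belongs to $\mathcal C$.*

Given a current of spin $h>2$ in the form of Lemma 1, we may therefore subtract the conserved current $(W,0)$. The remainder has dimension less than $h$, and is trivial. **Every conserved current of spin larger than two is equivalent to a chiral coset current.**

## 5. Currents of low spin and supersymmetry

**Spin two.** Condition (4.1) still holds. Now $X_2$ is an invariant polynomial in $E$, and by (2.7) and (3.4) its degree is at most two. Hence it is a multiple of $E^aE^a$, up to a constant, and (3.4) gives $J^a_1W=cJ^a$ for some number $c$.

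The stress tensor is a conserved current whose first component is $T=-\frac12\psi\partial\psi$, and $J^a_1T=J^a$. After subtracting $c$ times this current we have $J^a_1W=0$, and Lemma 2 applies. The current is thus equivalent to a multiple of the stress tensor plus an element of $\mathcal C$.

**Spin three halves.** There are no singlet quarks, so
$$W=\tfrac16w_{jlq}\,\psi^j\psi^l\psi^q$$
with $w$ invariant and totally antisymmetric, and $X_2$ is absent. By (2.7) and (3.3), $X_1$ has degree at most one, so that $X_1=x_{aj}E^a\bar\psi^j$. Equation (3.3) says that $x_{aj}=0$ for massless $j$, while for massive $j$
$$w_{jlq}=c_{ja}\,t^a_{lq},\qquad x_{aj}=\tfrac i2m_jc_{ja},\tag{5.1}$$
for some invariant tensor $c$.

If $c=0$, then $W$ contains only massless quarks, and (3.4) gives $J^a_1W=0$. The higher modes $J^a_n$ annihilate $W$ by weight, so $W\in\mathcal C$.

If $c\neq0$, it maps the complexified representation of the massive quarks onto the adjoint representation, which is irreducible. For massive $j$ and $l$, the antisymmetry of $w$ reads
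$$c_{ja}t^a_{lq}=-c_{la}t^a_{jq}.$$
Contract the index $l$ with a vector in the kernel of $c$. The right-hand side vanishes, and since $c$ is onto, the vector is annihilated by all the $t^a$. It is a singlet, and therefore zero.

Thus the massive quarks form exactly one adjoint Majorana fermion $(\chi^a,\bar\chi^a)$, of mass $m$. Normalizing $c$ to one, we have
$$W=\chi^aK^a+\tfrac13\chi^aN^a+W_0,\qquad X_1=\tfrac i2\,m\,E^a\bar\chi^a,\tag{5.2}$$
where $W_0$ contains only massless quarks.

From $J^a_1W=\frac12t^a_{jl}w_{qlj}\psi^q$ and (2.1) we obtain
$$J^a_1W=k\chi^a+J^a_1W_0 .$$
The field equation $D\bar\chi=-\frac i2m\chi$ gives $[\partial X_1]_1=\frac14m^2E^a\chi^a$. No term of degree zero can occur in (3.4), as it would be a singlet quark. Equation (3.4) is therefore equivalent to $J^a_1W_0=0$, that is $W_0\in\mathcal C$, together with
$$m^2=\frac{e^2k}{\pi}.\tag{5.3}$$
Equations (3.3) and (3.4) exhaust the conservation law, so these conditions are also sufficient. The current (5.2) with $W_0=0$ and the mass (5.3) agree with those of [10–12]; the uniqueness is what we have added.

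**Spin one.** By Lemma 1, $W=\frac12\psi w\psi$ and $X=-\frac12\bar\psi\bar w\bar\psi$, where $w$ and $\bar w$ are antisymmetric and commute with $G$. The part of (3.1) of order one is
$$Mw=\bar wM .\tag{5.4}$$
These are exactly the flavour symmetries of the action. Their Noether currents are conserved, because the anomalies ${\rm tr}\,(t^aw)$ and ${\rm tr}\,(t^a\bar w)$ vanish for simple $G$.

Collecting these results, and including their images under $z\leftrightarrow\bar z$, we arrive at the classification.

**Theorem 1.** *Let $G$ be simple, with any anomaly-free set of charged quarks and any masses. Modulo trivial currents, the local gauge-invariant conserved currents of QCD₂ are spanned by:*

1. *the chiral currents in $\mathcal C$ and $\bar{\mathcal C}$;*
2. *the stress tensor;*
3. *the flavour currents (5.4);*
4. *the supercurrent (5.2), with $W_0=0$, and its mirror image. These exist if and only if the massive quarks form a single adjoint Majorana fermion with $m^2=e^2k/\pi$.*

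The coset algebras are trivial when all quarks are massive, and also when the massless quarks define a conformal embedding. There is then no current of spin larger than two at all. For example, in QCD₂ with one adjoint Majorana fermion, massless or not, the only non-trivial current is the stress tensor, except at the mass (5.3), where the two supercurrents are added.

## 6. Abelian factors and the Schwinger model

Let $G$ now be any compact connected group, with independent couplings for its factors. We absorb the ratios of the couplings into the generators, so that the action keeps the form (2.2). The level becomes a matrix $k^{ab}$, which we assume positive definite and equal for the two chiralities. We label the abelian generators by $\alpha$, in a basis where
$$K^\alpha(z)K^\beta(w)\sim\frac{k_\alpha\delta^{\alpha\beta}}{(z-w)^2},\qquad k_\alpha\ge0 .$$

Take $h>2$. Lemma 1 and conditions (4.1) and (4.2) did not use the simplicity of $G$ in this range. The argument following (4.3) shows that $W$ has regular products with the massive quarks and with the currents of the semisimple part of $G$. If $G$ is semisimple, this already gives $W\in\mathcal C$.

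In general $W$ is neutral, so it is a Wick polynomial in the $\partial^nK^\alpha$ with $k_\alpha>0$, with coefficients in $\mathcal C$. Call the space of such polynomials $\mathcal H$. Equation (3.3) gives $X_1=0$.

We now need $\bar\partial W$ in full. We use $\bar\partial\mathcal C=0$ and the abelian anomaly equation $\bar\partial K^\alpha=(e^2k_\alpha/4\pi)E^\alpha$, and split points along $z$. The products on the right-hand side already carry a factor $e^2$, so they can be evaluated at zero coupling. There $E^\alpha$ is a free field, with $K^\alpha(z)E^\beta(w)\sim k_\alpha\delta^{\alpha\beta}/(z-w)$. For each pair of factors $K$, the new contractions cancel:
$$k_\alpha E^\alpha(z)K^\beta(w)+k_\beta K^\alpha(z)E^\beta(w)\sim k_\alpha^2\,\delta^{\alpha\beta}\Big(\frac1{w-z}+\frac1{z-w}\Big)=0 .$$
Hence $\bar\partial$ acts on Wick products by the Leibniz rule. Integrating by parts, we obtain
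$$\bar\partial W=\frac{e^2}{4\pi}\sum_\alpha k_\alpha E^\alpha\frac{\delta W}{\delta K^\alpha}+\partial Z,\qquad\frac{\delta W}{\delta K^\alpha}=\sum_n(-L_{-1})^n\frac{\partial W}{\partial(\partial^nK^\alpha)},\tag{6.1}$$
where $Z\in\mathcal O$ has degree at most one.

Write $X_2-Z=(e^2/4\pi)(E^a\Lambda_a+\Lambda)$ and use $\partial E^\alpha=K^\alpha+N^\alpha$. The conservation law says that $\Lambda_a=0$ for the semisimple generators, and that
$$L_{-1}\Lambda_\alpha=k_\alpha\frac{\delta W}{\delta K^\alpha},\qquad(K^\alpha+N^\alpha)\Lambda_\alpha=-L_{-1}\Lambda .\tag{6.2}$$
Both $\mathcal H$ and its orthogonal complement are stable under $L_{-1}$, so $\Lambda_\alpha\in\mathcal H$.

Grade $\Lambda$ by the weight carried by the massive quarks. If its highest such weight were $\nu>0$, then $L_{-1}\Lambda$ would have a non-zero part of massive weight $\nu+1>1$. This is impossible by (6.2). So $\Lambda$ contains no massive quarks, and
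$$N^\alpha\Lambda_\alpha=0,\qquad K^\alpha\Lambda_\alpha\in L_{-1}\mathcal H .\tag{6.3}$$

We solve the second condition by the symbolic method [17]. Consider the terms of $W$ containing $r$ factors $K^{\alpha_1},\dots,K^{\alpha_r}$ and a given element $C$ of a quasi-primary basis of $\mathcal C$. Modulo derivatives, $C$ can be left undifferentiated. These terms are then encoded by a polynomial $w(p_1,\dots,p_r)$, where $p_l$ stands for a derivative on the $l$-th factor. The $p_l$ are independent if $C\ne1$, and are restricted to $\sum p_l=0$ if $C=1$.

The polynomial encoding $K^\alpha\Lambda_\alpha$ is
$$-\,w(p_1,\dots,p_r)\sum_{l=1}^r\frac{k_{\alpha_l}}{p_l},\tag{6.4}$$
and it must vanish. For $C\neq1$ and $r\ge1$, or for $C=1$ and $r\ge3$, the sum has a pole at $p_1=0$, so $w=0$. For $C=1$, the terms with $r=1$ are derivatives, and those with $r=2$ require $k_{\alpha_1}=k_{\alpha_2}$. Modulo derivatives and $\mathcal C$ we are left with
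$$W=b_{\alpha\beta}\,K^\alpha\partial^{h-2}K^\beta,\qquad b_{\alpha\beta}=(-1)^hb_{\beta\alpha},\tag{6.5}$$
where $h$ is an integer and $b_{\alpha\beta}=0$ unless $k_\alpha=k_\beta>0$. Then $\Lambda_\alpha=2k_\alpha b_{\alpha\beta}\,\partial^{h-3}K^\beta$, and the first condition in (6.3) becomes $\sum_\alpha b_{\alpha\beta}N^\alpha=0$ for every $\beta$.

Call $\phi=u_\alpha E^\alpha$ a *Schwinger field* if $u_\alpha N^\alpha=0$ and $u$ is an eigenvector of ${\rm diag}(k_\alpha)$, with eigenvalue $k_u$. Such a field obeys $\partial\phi=u_\alpha K^\alpha$ and the Klein–Gordon equation $\partial\bar\partial\phi=\frac14\mu^2\phi$, with $\mu^2=e^2k_u/\pi$. The conditions on $b$ say that (6.5) is bilinear in Schwinger fields of equal mass. Conversely, two such fields give the conserved current
$$\big(\,\partial\phi\,\partial^{h-1}\phi',\ \ \tfrac14\mu^2\,\phi\,\partial^{h-2}\phi'\,\big).\tag{6.6}$$
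After subtracting these currents and those of $\mathcal C$, the remainder is trivial by Lemma 1.

**Theorem 2.** *For any compact connected gauge group, every local gauge-invariant conserved current of spin larger than two is equivalent to a combination of coset currents and of the bilinears (6.6).*

For the massless Schwinger model this gives back the currents of the free boson. The massive Schwinger model has no current of spin larger than two. The $U(N)$ theory with fundamental quarks has the currents (6.6) if all flavours are massless, and loses them as soon as one flavour is massive.

## 7. The Kac–Moody current

We can now locate the conservation law of [3]. Let $G$ be simple and the quarks massless, and choose the gauge $\bar A=0$, so that $F=-\partial\bar{\phantom{A}}\!\!\!\!\!\;\,A$ is minus the $\bar z$ derivative of $A$. The anomaly equation $\bar DJ=(e^2k/4\pi)E$, combined with (2.3), takes the form $\bar\partial I=0$, where
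$$I=\frac{e^2k}{4\pi}A-\partial\bar\partial A+[A,\bar\partial A]=-\frac{e^2}{4\pi}\,(J-kA).\tag{7.1}$$
This has the form of eq. (3.7) of [3], with $z$ and $\bar z$ exchanged and a different mass constant.

Under the residual gauge transformations $\epsilon(z)$ we have
$$\delta I=[\epsilon,I]+\frac{e^2k}{4\pi}\,\partial\epsilon .$$
Thus $I$ transforms as a connection, and is not an element of $\mathcal O$. In [3] it is dressed with gauge tails, which makes it non-local in the original fields. The possibility that this conservation law acts as a constraint was raised for the massive theory in [5].

No gauge-invariant local operator can take its place. Suppose that $W\in\mathcal O$ has definite spin and obeys $\bar\partial W=0$. By (2.6), its leading term lies in $\mathbb C[E]\otimes V$, and by (2.7) it has degree zero. Equation (2.8) then gives $J^a_1W=0$, and $\psi^j_{(0)}W=0$ for any massive quark. By (4.4), all the higher modes annihilate $W$ too, so $W\in\mathcal C$.

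The chiral algebra of QCD₂ is therefore exactly the coset algebra, whose elements commute with the gauge currents and with the massive quarks.

## 8. Conclusions

We have found all the local conserved currents of QCD₂ with a simple gauge group, and all those of spin larger than two for any compact group. The infinite family of conservation laws that can occur in the non-abelian theory belongs to its massless coset sector. No choice of group, representation or masses supplies the local higher charges from which factorized massive scattering is usually derived [1]. This includes $SU(2)$, massless adjoint QCD₂ and the supersymmetric points. The currents of the Schwinger model escape for a definite reason: the first commutator in (4.4) vanishes for an abelian factor.

The scope of these statements is that of section 2. They concern currents without explicit coordinate dependence, polynomial in the fields, in the algebra of renormalized composite operators. Within that algebra they involve no truncation in the spin, the couplings or $1/N$. We have not computed an $S$-matrix. Nor have we excluded non-local charges, such as those built from Wilson lines [18], or structures that emerge only at $N=\infty$ [13].

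## Appendix

We work in Euclidean space, with
$$z=x_1+ix_2,\qquad\partial=\tfrac12(\partial_1-i\partial_2),\qquad\bar\partial=\tfrac12(\partial_1+i\partial_2).$$
In Minkowski space $z$ and $\bar z$ become the light-cone coordinates. The generators are imaginary antisymmetric matrices with $[t^a,t^b]=if^{abc}t^c$, and
$$D=\partial-A^at^a,\qquad\bar D=\bar\partial-\bar A^at^a,\qquad[D,\bar D]=-F^at^a .\tag{A.1}$$
In terms of the hermitian potential, $F=-\frac12F_{12}$. Eliminating $E$ from (2.2) gives the Lagrangian $F^a_{12}F^a_{12}/2e^2$.

For $SU(N)$ with the usual generators, a fundamental Dirac fermion contributes $1/2$ to $k$, and an adjoint Majorana fermion contributes $N/2$. For a single adjoint fermion, (5.3) thus reads $m^2=e^2N/2\pi$, as in [12].

In the free theory $\psi^j(z)\psi^l(w)\sim\delta^{jl}/(z-w)$. We identify operators with states, and define modes by
$$O_{(n)}=\oint\frac{dz}{2\pi i}\,z^nO(z),\qquad J^a_n=J^a_{(n)} .\tag{A.2}$$
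The singular terms of $O(z)O'(0)$ are the $O_{(n)}O'$ with $n\ge0$. They vanish if and only if those of $O'(z)O(0)$ do. We use the standard identities [19]
$$[O_{(m)},O'_{(n)}\}=\sum_{l\ge0}\binom ml\big(O_{(l)}O'\big)_{(m+n-l)},\qquad(L_{-1}O)_{(0)}=0,\tag{A.3}$$
and, for a quasi-primary $W$ of weight $h$,
$$[L_1,W_{(n)}]=(2h-2-n)\,W_{(n+1)} .\tag{A.4}$$
Since $V$ has a positive inner product with $L_1=L_{-1}^\dagger$, we have $V=\ker L_1\oplus L_{-1}V$, and $L_{-1}$ is injective on states of positive weight.

## References

[1] S. Parke, Nucl. Phys. B174 (1980) 166.

[2] G. 't Hooft, Nucl. Phys. B75 (1974) 461.

[3] E. Abdalla and M.C.B. Abdalla, Int. J. Mod. Phys. A10 (1995) 1611, hep-th/9407128.

[4] D.C. Cabra, K.D. Rothe and F.A. Schaposnik, hep-th/9507043.

[5] E. Abdalla, M.C.B. Abdalla and K.D. Rothe, hep-th/9511191.

[6] W. Krauth and M. Staudacher, hep-th/9608122.

[7] E. Abdalla and R. Mohayaee, hep-th/9610059.

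[8] D. Kutasov and A. Schwimmer, Nucl. Phys. B442 (1995) 447.

[9] D. Delmastro, J. Gomis and M. Yu, JHEP 02 (2023) 157, arXiv:2108.02202; D. Delmastro and J. Gomis, arXiv:2211.09036.

[10] D. Kutasov, Nucl. Phys. B414 (1994) 33; J. Boorstein and D. Kutasov, Nucl. Phys. B421 (1994) 263.

[11] F.K. Popov, arXiv:2202.04017.

[12] I.R. Klebanov, S.S. Pufu, B. Søgaard and E. Witten, arXiv:2507.17138.

[13] V.A. Fateev, S.L. Lukyanov and A.B. Zamolodchikov, J. Phys. A42 (2009) 304012; F. Ambrosino and S. Komatsu, arXiv:2406.11078.

[14] A.B. Zamolodchikov, Adv. Stud. Pure Math. 19 (1989) 641.

[15] G. Barnich, F. Brandt and M. Henneaux, Phys. Rep. 338 (2000) 439; M.B. Fröb, J. Holland and S. Hollands, arXiv:1511.09425.

[16] J.H. Lowenstein, Phys. Rev. D4 (1971) 2281; J.C. Collins, *Renormalization*, Cambridge University Press, 1984.

[17] I.M. Gel'fand and L.A. Dikii, Russ. Math. Surveys 30:5 (1975) 77.

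[18] L.A. Ferreira, G. Luchini and H. Malavazzi, arXiv:2604.12873.

[19] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., American Mathematical Society, 1998.
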